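\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\avg}[1]{\langle#1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{On the method of reflections for random suspensions\\ and the virial series of sedimentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the method of reflections for a random suspension of rigid spheres in a Stokes fluid, with no lower bound on the gaps between the spheres. Once the reflections are grouped according to the number of particles they involve, we prove that the method converges geometrically in mean square at low concentration, at a rate independent of the container and of the number of particles. For hard spheres in equilibrium, we prove that the mean settling speed has a large-volume limit which does not depend on the shape of the container and is an analytic function of the volume fraction near zero. The virial series of sedimentation is therefore convergent. We also show that the variance of the velocity grows at least linearly with the size of the container, as predicted by Caflisch and Luke, and that the ungrouped parallel form of the method diverges with probability tending to one.
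\end{abstract}

\tableofcontents

\section{Introduction}
The method of reflections goes back to Smoluchowski's study \cite{Smo11} of a group of spheres falling through a viscous fluid. The flow created by one sphere violates the boundary conditions on the others, each of these responds with a correction, and the process is repeated. Two things have been expected of this procedure ever since. It should give the flow around a very large number of particles, and its average over their positions should give the settling speed of a suspension as a power series in the concentration.

For a fixed configuration, convergence is well understood. Luke \cite{Luk89} proved it for the sequential form applied to the mobility problem. Laurent, Legendre and Salomon \cite{LLS21} extended his interpretation by orthogonal projections to other problems and to an averaged parallel form, and left open how the rate depends on the number of objects. For Dirichlet conditions, this dependence was studied numerically in \cite{CGHS19}, and Park \cite{Par26} recently removed it with a coarse correction, assuming that the objects are separated. For freely suspended spheres, H\"ofer \cite{Hof21} obtained uniform rates for a relaxed parallel form when all gaps exceed a fixed fraction of the radius, and for the unrelaxed form when they are all large. A large suspension of hard spheres satisfies neither hypothesis, however dilute it is, since it contains nearly touching particles and dense aggregates. H\"ofer \cite[Section 1.3]{Hof21} singles out random configurations as an important open problem, and suggests collecting in the $k$th term of the series all the reflections that involve exactly $k$ particles.

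The second expectation meets a further obstacle. The flow around a falling sphere decays like the inverse of the distance, so that the averages of the individual terms are divergent integrals. Batchelor \cite{Bat72} renormalised the two-particle term, and the three-particle term was computed in \cite{CESW02}. For hard spheres at volume fraction $\phi$, these calculations predict a settling speed equal to that of an isolated sphere multiplied by
\[
1-6.55\,\phi+21.9\,\phi^2+\cdots.
\]
The influence of the shape of the container was examined formally in \cite{BM85}. On the mathematical side, Duerinckx and Gloria \cite{DG22} constructed the mean settling speed of uniformly separated random suspensions, Hillairet and H\"ofer \cite{HH23} identified the leading correction for well-separated particles, and Batchelor's formula is the subject of the recent work \cite{DG26}. We know of no result on the convergence of the complete series, even for separated particles.

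In the present work we address both questions, without any assumption on the gaps between particles. Theorem \ref{th:ms} solves H\"ofer's problem in the mean square energy norm. For a class of random configurations which includes hard spheres at small activity $z$, the regrouped series truncated at order $m$ has a mean square error of order $(z/z_0)^{m+1}$, where $z_0$ is a numerical constant. Theorem \ref{th:settling} states that the mean settling speed of hard spheres in a large container has a limit, independent of the shape, which is the sum of a convergent power series in $\phi$. The same estimates show that many-body interactions do not remove the divergence of the velocity fluctuations found in a point-particle approximation by Caflisch and Luke \cite{CL85} (Theorem \ref{th:CL}). Finally, the parallel form cannot be used as it stands (Proposition \ref{prop:div}), which complements the example of Ichiki and Brady \cite{IB01} for the resistance problem.

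Several of our tools are borrowed. Expansions in differences with respect to the set of particles are classical \cite{FFC82}. Duerinckx and Gloria combined them with energy estimates to obtain summable expansions of the effective conductivity \cite{DG16} and viscosity \cite{DG23a}, for media diluted by random deletion or by dilation. Cutting off velocity fields around whole clusters of close particles is an idea of \cite{DG23b}, and the recursion used in Lemma \ref{lem:void} is the Kirkwood--Salsburg equation of a polymer gas \cite{GK71}. What we add is a closed estimate for the differences of all orders, taken with respect to entire clusters. In this estimate, the large constant attached to a cluster is always multiplied by the small weight of that cluster. No pointwise bound on a Green function is used, so the divergent integrals never appear.

The results are static, and the particles are kept away from the wall of the container. The admissible concentrations provided by the proofs are very small, and we do not recompute the numerical coefficients quoted above.

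\smallskip

The paper is organised as follows. Section \ref{sec:problem} presents the problem and the forms of the method. In Section \ref{sec:general}, we introduce clusters and derive two algebraic relations on which everything else rests. Section \ref{sec:conv} contains the convergence analysis, and Section \ref{sec:sed} its application to sedimentation. The divergence of the parallel form is proved in Section \ref{sec:div}.

\section{The mobility problem for a random suspension}\label{sec:problem}

\subsection{Projection setting}
The container $\Omega$ is a bounded open subset of $\R^3$, filled with a fluid of unit viscosity. The particles are the balls $O_x=B(x,1)$, whose centres lie in
\[
\Omega^\circ=\{x\in\Omega\,|\,\dist(x,\partial\Omega)>2\}.
\]
Let $H$ be the space of divergence-free fields in $H^1_0(\Omega)^3$, extended by zero. We set
\[
(u,v)=\int\nabla u:\nabla v,\qquad \norm{v}_B=\norm{\nabla v}_{L^2(B)},\qquad\norm{v}=\norm{v}_{\R^3}.
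\]
When complex coefficients occur, $H$ is complexified and $(\cdot,\cdot)$ is extended bilinearly. Denote by $\mathrm{D}v$ the symmetric part of $\nabla v$. For $x$ in $\Omega^\circ$ and a finite subset $A$ of $\Omega^\circ$, let
\[
M_x=\{v\in H\,|\,\mathrm{D}v=0\text{ in }O_x\},\qquad V_x=M_x^\perp,\qquad M_A=\bigcap_{x\in A}M_x,
\]
and let $P_A$ be the orthogonal projection onto $M_A$, with $P_\emptyset=I$.\footnote{The projection $P_A$ is the strong limit, as $s\to+\infty$, of $(I+sT_A)^{-1}$, where $(T_Au,v)=\sum_{x\in A}\int_{O_x}\mathrm Du:\mathrm Dv$. It therefore depends measurably on $A$.}

The forces are described by a field $h$ in $H$ and a bounded measurable map $x\mapsto g_x$ from $\R^3$ to $H$, vanishing outside $\Omega^\circ$. For a finite set of centres $\omega\subset\Omega^\circ$, the initial approximation and the solution of the mobility problem are
\[
u^{(0)}=h+\sum_{x\in\omega}g_x,\qquad u=P_\omega u^{(0)}.
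\]
Thus $u$ is rigid in each particle and $(u,\varphi)=(u^{(0)},\varphi)$ for all $\varphi$ in $M_\omega$. This is the weak form of the Stokes equations with prescribed forces and torques on the particles (see \cite{Luk89,LLS21}). \emph{Sedimentation} corresponds to $h=0$ and
\begin{equation}\label{gravity}
\forall x\in\Omega^\circ,\ \forall\varphi\in H,\quad (g_x,\varphi)=\fint_{O_x}\varphi\cdot e,
\end{equation}
where $e$ is the unit vector in the direction of gravity. The Sobolev inequality bounds $\norm{g_x}$ by a numerical constant. The number $(g_x,u)$ is the settling speed of the particle $O_x$, and the sum of these speeds is $(u^{(0)},u)=\norm{u}^2$.

\subsection{The forms of the method}
Let $E_A$ be the product of the operators $I-P_{V_x}$, $x\in A$, in lexicographic order, where $P_{V_x}$ is the orthogonal projection onto $V_x$. After $\ell$ cycles, the \emph{sequential form} of the method gives $E_\omega^\ell u^{(0)}$ and the \emph{parallel form} gives $(I-\sum_{x\in\omega}P_{V_x})^\ell u^{(0)}$. By Halperin's theorem \cite{Hal62}, $E_A^\ell$ converges strongly to $P_A$.

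Expanding $E_\omega^\ell$ produces signed words in the letters $P_{V_x}$, which are the multiple reflections. By inclusion--exclusion, the sum of the words involving exactly the particles of a given set $J$ is $\sum_{A\subset J}(-1)^{|J\setminus A|}E_A^\ell$. It converges strongly to
\[
R_J=\sum_{A\subset J}(-1)^{|J\setminus A|}P_A .
\]
Since $P_A=\sum_{J\subset A}R_J$, we obtain the \emph{regrouped form} of the method,
\begin{equation}\label{regrouped}
u=\sum_{k\ge0}u_k,\qquad u_k=\sum_{J\subset\omega,\ |J|=k}R_Ju^{(0)}.
\end{equation}
The term $u_k$ only requires problems with at most $k$ rigid particles. The sum is finite for each $\omega$, and the issue is to bound its remainder independently of the number of terms.

\subsection{Random configurations}
Let $\Lambda$ be a bounded Borel set containing $\Omega^\circ$, and let $\lambda_z=\sum_{n\ge0}\frac{z^n}{n!}\dd x_1\cdots\dd x_n$, viewed as a measure on the finite subsets of $\Lambda$. A random subset of $\Lambda$ is called \emph{$z$-stable} if its law has a density $p$ with respect to $\lambda_1$ such that
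\[
p(\omega\cup\{x\})\le z\,p(\omega)\quad\text{for all $\omega$ and $x$}.
\]
The main example is the hard-sphere Gibbs measure of activity $z$ in $\Lambda$. It is proportional to $\psi\lambda_z$, where $\psi(\omega)=1$ if distinct points of $\omega$ are more than $2$ apart, and $\psi(\omega)=0$ otherwise. Restrictions of infinite-volume hard-sphere Gibbs states are $z$-stable as well, as are Gibbs measures with any non-negative pair potential.

We use the following classical facts (see \cite[Chapter 4]{Rue69}). There is $z_1>0$ such that, for $0<z<z_1$, the hard-sphere measures in $B(0,R)$ converge as $R\to\infty$, in total variation on every bounded region, to a translation-invariant Gibbs state $\omega^\infty$. Its density $\rho(z)=z+O(z^2)$ extends holomorphically to $|z|<z_1$. Its $n$-point correlation functions $\rho_n$ are bounded by $z^n$, and
\begin{equation}\label{pair}
\int_{\R^3}|\rho_2(0,y)-\rho^2|\,\dd y\le Cz^2 .
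\end{equation}
The volume fraction is $\phi=\frac{4\pi}{3}\rho$. Until Section \ref{sec:sed}, the letter $C$ denotes numerical constants. In particular, they do not depend on $\Omega$, on $\Lambda$ or on the data.

\section{General formulations}\label{sec:general}

\subsection{Clusters}
Two centres are \emph{linked} if their distance is at most $4$. A \emph{cluster} is a non-empty finite subset of $\Lambda$ which is connected for this relation. A \emph{marked cluster} $\gamma$ is a cluster together with a subset $A_\gamma$ of its centres lying in $\Omega^\circ$, which indicates the particles on which rigidity is imposed. We write $n_\gamma$ for the number of centres, $x_\gamma$ for the first one in lexicographic order, and
\[
g_\gamma=\sum_{x\in\gamma}g_x,\qquad S_\gamma=\bigcup_{x\in\gamma}B(x,2),\qquad B_\gamma=B(x_\gamma,4n_\gamma)\supset S_\gamma,\qquad K_\gamma=\Lambda\cap\bigcup_{x\in\gamma}\overline{B(x,4)} .
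\]
Two clusters are \emph{compatible}, written $\gamma\sim\gamma'$, if there is no link between them. The sets $S_\gamma$ and $S_{\gamma'}$ are then disjoint. A \emph{family} is a finite set of pairwise compatible marked clusters, and the symbol $\sim$ is extended to families and configurations in the obvious way. For a family $\Gamma$, we denote by $n_\Gamma$ its total number of centres, by $M_\Gamma$ the space of fields in $H$ that are rigid in all its marked particles, and by $P_\Gamma$ the orthogonal projection onto $M_\Gamma$.

Let $r_\zeta$ be the measure on marked clusters given by $\lambda_\zeta$ on the centres and the counting measure on the marks. A measure $w$ on marked clusters induces the measure $\sum_{j\ge0}w^{\otimes j}/j!$ on families, also denoted by $w$, for which the empty family has mass one. It satisfies
\begin{equation}\label{mecke}
\int\sum_{\gamma\in\Gamma}f(\gamma,\Gamma\setminus\gamma)\,w(\dd\Gamma)=\iint\one_{\gamma\sim\Gamma}\,f(\gamma,\Gamma)\,w(\dd\gamma)\,w(\dd\Gamma).
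\end{equation}

\begin{lemma}\label{lem:count}
Let $b\ge1$ and $\zeta\le1/(3000b)$. For any measurable $f\ge0$, any $v$ in $H$ and any family $\Gamma$,
\begin{gather}
\int b^{n_\gamma}\sum_{x\in\gamma}f(x)\,r_\zeta(\dd\gamma)\le Cb\zeta\int f,\qquad
\int b^{n_\gamma}\norm{v}_{B_\gamma}^2\,r_\zeta(\dd\gamma)\le Cb\zeta\norm{v}^2,\label{count}\\
\sum_{\gamma\in\Gamma}2^{-n_\gamma}\norm{v}^2_{B_\gamma}\le C\norm{v}^2.\label{overlap}
\end{gather}
\end{lemma}
\begin{proof}
A cluster with $n$ centres has at most $2^n$ markings, and contains one of the $n^{n-2}$ spanning trees on its centres. Since $|B(0,4)|\le270$ and $n^{n-1}\le\exp(n)\,n!$, integrating along the tree gives
\[
\int_{\{n_\gamma=n\}}\sum_{x\in\gamma}f(x)\,r_\zeta(\dd\gamma)\le\frac{(2\zeta)^n}{n!}\,n^{n-1}\,270^{n-1}\int f\le(1500\zeta)^n\int f .
\]
Summing over $n$ yields the first bound. For the second, take $f=\one_{B(y,4n)}$ to estimate the measure of the clusters of size $n$ such that $y\in B_\gamma$, and use Fubini's theorem. In a family, the points $x_\gamma$ are more than $4$ apart. A given point therefore belongs to $B_\gamma$ for at most $(2n+1)^3$ clusters of size $n$, whence \eqref{overlap}.
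\end{proof}

This lemma is used below with finitely many numerical values of $b$. We always assume that $\zeta\le\zeta_0$, where $\zeta_0<1$ is a sufficiently small numerical constant.

\subsection{Algebraic properties of the reflections}
The next lemma makes a field rigid in a whole cluster at once. Its constant depends on the size of the cluster, but not on the gaps inside it.

\begin{lemma}\label{lem:lift}
For each marked cluster $\gamma$, there is a linear map $\Theta_\gamma$ from the divergence-free fields of $H^1(B_\gamma)^3$ to $H$ such that $\Theta_\gamma v$ is supported in $S_\gamma$, the field $v-\Theta_\gamma v$ is constant in each marked particle, and
\[
\norm{\Theta_\gamma v}\le Cn_\gamma^2\norm{v}_{B_\gamma}.
\]
\end{lemma}
\begin{proof}
On the unit ball, the curl has a bounded linear right inverse from divergence-free $H^1$ fields to $H^2$ fields \cite{CM10}. We rescale it to $B_\gamma$ and apply it to $v-\fint_{B_\gamma}v$. By Poincar\'e's inequality, the resulting potential $a$ satisfies $\norm{a}_{H^2(B_\gamma)}\le Cn_\gamma^2\norm{v}_{B_\gamma}$. Let $\chi$ be the indicator function of $\bigcup_{x\in A_\gamma}B(x,3/2)$, mollified at scale $1/4$. It equals one near the marked particles, is supported in $\Omega\cap S_\gamma$, and its first two derivatives are bounded by a numerical constant. The field $\Theta_\gamma v=\curl(\chi a)$ has the required properties.
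\end{proof}

For a family $\Xi$, we set
\[
u^{(0)}(\Xi)=h+\sum_{\gamma\in\Xi}g_\gamma,\qquad u(\Xi)=P_\Xi u^{(0)}(\Xi),\qquad v(\Xi)=u(\Xi)-u^{(0)}(\Xi)\in M_\Xi^\perp .
\]
If $F$ is one of these three maps and $\Gamma\sim\Xi$, we define the difference
\[
\delta^\Gamma F(\Xi)=\sum_{\Gamma'\subset\Gamma}(-1)^{|\Gamma\setminus\Gamma'|}F(\Xi\cup\Gamma').
\]
For $\gamma$ compatible with $\Gamma$ and $\Xi$, one has
\begin{equation}\label{addone}
\delta^\Gamma F(\Xi\cup\gamma)=\delta^\Gamma F(\Xi)+\delta^{\Gamma\cup\gamma}F(\Xi).
\end{equation}
Note that $\delta^{\{\gamma\}}u^{(0)}=g_\gamma$, and that $\delta^\Gamma u^{(0)}=0$ if $\Gamma$ has more than one cluster.

\begin{lemma}\label{lem:relations}
Let $\Gamma\sim\Xi$. Then
\begin{equation}\label{rel1}
\delta^\Gamma u(\Xi)+\sum_{\gamma\in\Gamma}\Theta_\gamma\,\delta^{\Gamma\setminus\gamma}u(\Xi)\in M_\Gamma,
\end{equation}
and, for any $\varphi$ in $M_\Gamma$,
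\begin{equation}\label{rel2}
\big(\delta^\Gamma v(\Xi),\varphi\big)=\sum_{\gamma\in\Xi}\big(\delta^{\Gamma\cup\gamma}v(\Xi\setminus\gamma)+\delta^\Gamma v(\Xi\setminus\gamma),\Theta_\gamma\varphi\big).
\end{equation}
\end{lemma}
\begin{proof}
Fix $\sigma$ in $\Gamma$. By \eqref{addone}, the field in \eqref{rel1} equals
\[
\delta^{\Gamma\setminus\sigma}u(\Xi\cup\sigma)-(I-\Theta_\sigma)\,\delta^{\Gamma\setminus\sigma}u(\Xi)+\sum_{\gamma\in\Gamma\setminus\sigma}\Theta_\gamma\,\delta^{\Gamma\setminus\gamma}u(\Xi).
\]
In the marked particles of $\sigma$, the first term is rigid, the second is constant and the third vanishes. This proves \eqref{rel1}.

Next, the field $\varphi-\sum_{\gamma\in\Xi}\Theta_\gamma\varphi$ belongs to $M_{\Xi\cup\Gamma}$. It is thus orthogonal to $v(\Xi\cup\Gamma')$ for every $\Gamma'\subset\Gamma$, and consequently to $\delta^\Gamma v(\Xi)$. Applying \eqref{addone} to each term of the resulting sum gives \eqref{rel2}.
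\end{proof}

The first relation controls the component of a difference in $M_\Gamma^\perp$, and the second its component in $M_\Gamma$. We shall average them over $\Xi$ in two different ways.

\section{Convergence analysis in a Hilbert space setting}\label{sec:conv}

\subsection{Convergence of the regrouped form}

\begin{theorem}\label{th:ms}
There is a numerical constant $z_0>0$ with the following property. Let $\Omega$ be any container, let $\omega$ be a $z$-stable random subset of $\Omega^\circ$ with $0<z<z_0$, and set $\mathcal D=\E\norm{u^{(0)}}^2+\int\norm{g_x}^2\,\dd x$. Then the terms of \eqref{regrouped} satisfy
\begin{equation}\label{ms}
\sum_{k\ge0}\Big(\frac{z_0}{z}\Big)^k\,\E\norm{u_k}^2\le4\mathcal D .
\end{equation}
Consequently, for every $m\ge0$,
\[
\E\Big\lVert u-\sum_{k=0}^mu_k\Big\rVert^2\le\frac{4\mathcal D}{1-z/z_0}\Big(\frac{z}{z_0}\Big)^{m+1}.
\]
\end{theorem}
\begin{proof}
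Take $\Lambda=\Omega^\circ$, $\zeta=\zeta_0$ and $z_0=\zeta^2/32$. Let $t$ be a complex number with $|t|^2=z_0/z>1$. To a marked cluster, we attach the weight
\[
\nu(\gamma)=t^{|A_\gamma|}(1-t)^{n_\gamma-|A_\gamma|}.
\]
The weights of the markings of a given cluster add up to one, and $|\nu(\gamma)|\le(2|t|)^{n_\gamma}$. For $\Gamma\sim\omega$, define
\[
X^F(\Gamma,\omega)=\sum_\Xi\Big(\prod_{\gamma\in\Xi}\nu(\gamma)\Big)\delta^\Gamma F(\Xi),\qquad
\tn{F}^2=\int\E\big[\one_{\Gamma\sim\omega}\norm{X^F(\Gamma,\omega)}^2\big]\,r_\zeta(\dd\Gamma),
\]
where $\Xi$ runs over all markings of the connected components of $\omega$. These quantities are finite. Indeed, $\norm{X^F}$ grows at most exponentially with the number of centres, $p(\omega)\le z^{|\omega|}$, and $\Lambda$ is bounded. Using $P_A=\sum_{J\subset A}R_J$, we find
\begin{equation}\label{generating}
X^u(\emptyset,\omega)=\sum_{A\subset\omega}t^{|A|}(1-t)^{|\omega\setminus A|}P_Au^{(0)}=\sum_{k\ge0}t^ku_k .
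\end{equation}
Moreover, $\norm{g_\gamma}^2\le n_\gamma\sum_{x\in\gamma}\norm{g_x}^2$, so that \eqref{count} gives
\[
\tn{u^{(0)}}^2\le\E\norm{u^{(0)}}^2+\int\norm{g_\gamma}^2\,r_\zeta(\dd\gamma)\le\mathcal D.
\]

We first average \eqref{rel1} over the markings. The fields $\Theta_\gamma(\cdot)$, $\gamma\in\Gamma$, have disjoint supports, hence
\[
\norm{(I-P_\Gamma)X^u(\Gamma,\omega)}^2\le C\sum_{\gamma\in\Gamma}n_\gamma^4\norm{X^u(\Gamma\setminus\gamma,\omega)}^2_{B_\gamma}.
\]
We integrate, use \eqref{mecke}, discard the compatibility conditions on $\gamma$ and apply \eqref{count}. This yields
\begin{equation}\label{A1}
\int\E\big[\one_{\Gamma\sim\omega}\norm{(I-P_\Gamma)X^u(\Gamma,\omega)}^2\big]\,r_\zeta(\dd\Gamma)\le C\zeta\tn{u}^2 .
\end{equation}

We next average \eqref{rel2}. For $\varphi$ in $M_\Gamma$,
\[
\big(X^v(\Gamma,\omega),\varphi\big)=\sum_\gamma\nu(\gamma)\big(X^v(\Gamma\cup\gamma,\omega\setminus\gamma)+X^v(\Gamma,\omega\setminus\gamma),\Theta_\gamma\varphi\big),
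\]
where $\gamma$ runs over the components of $\omega$ with all their markings. By \eqref{overlap}, $\sum_\gamma4^{-n_\gamma}\norm{\varphi}_{B_\gamma}^2\le C\norm{\varphi}^2$. The Cauchy--Schwarz inequality, Lemma \ref{lem:lift} and the bound $n^4\le C2^n$ then give
\begin{equation}\label{A2pre}
\norm{P_\Gamma X^v(\Gamma,\omega)}^2\le C\sum_\gamma(32|t|^2)^{n_\gamma}\Big(\norm{X^v(\Gamma\cup\gamma,\omega\setminus\gamma)}^2_{S_\gamma}+\norm{X^v(\Gamma,\omega\setminus\gamma)}^2_{S_\gamma}\Big).
\end{equation}
For any $f\ge0$, the $z$-stability of $\omega$ implies that
\[
\E\sum_\gamma f(\gamma,\omega\setminus\gamma)=\iint\one_{\gamma\sim\omega}f(\gamma,\omega)\,p(\omega\cup\gamma)\,r_1(\dd\gamma)\,\lambda_1(\dd\omega)\le\int\E\big[\one_{\gamma\sim\omega}f(\gamma,\omega)\big]\,r_z(\dd\gamma).
\]
Our choice of $|t|$ ensures that $(32|t|^2)^{n_\gamma}r_z=\zeta^{n_\gamma}r_\zeta\le\zeta r_\zeta$. We now integrate \eqref{A2pre}. By \eqref{mecke}, the first term on the right contributes at most
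\[
C\zeta\int\E\Big[\one_{\Gamma\sim\omega}\sum_{\gamma\in\Gamma}\norm{X^v(\Gamma,\omega)}^2_{S_\gamma}\Big]\,r_\zeta(\dd\Gamma)\le C\zeta\tn{v}^2,
\]
since the sets $S_\gamma$ are disjoint. By \eqref{count}, the second contributes at most $C\zeta^2\tn{v}^2$. Therefore
\begin{equation}\label{A2}
\int\E\big[\one_{\Gamma\sim\omega}\norm{P_\Gamma X^v(\Gamma,\omega)}^2\big]\,r_\zeta(\dd\Gamma)\le C\zeta\tn{v}^2 .
\end{equation}

Since $X^u=(I-P_\Gamma)X^u+P_\Gamma X^v+P_\Gamma X^{u^{(0)}}$, estimates \eqref{A1} and \eqref{A2} imply, for $\zeta_0$ small enough,
\begin{equation}\label{absorb}
\tn{u}\le\tfrac15\big(\tn{u}+\tn{v}\big)+\tn{u^{(0)}}\le\tfrac25\tn{u}+\tfrac65\tn{u^{(0)}},\quad\text{that is,}\quad\tn{u}\le2\tn{u^{(0)}}.
\end{equation}
Keeping only the term $\Gamma=\emptyset$ and using \eqref{generating}, we get $\E\norm{\sum_kt^ku_k}^2\le4\mathcal D$. Averaging over the argument of $t$ gives \eqref{ms}. The bound on the remainder follows by the Cauchy--Schwarz inequality.
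\end{proof}

\begin{remark}
If $g=0$, then $\mathcal D=\norm{h}^2$ and the theorem is a relative error estimate. For hard spheres in a fixed container, one then has $\E\norm{u_k}^2=z^k\int_{|J|=k}\psi(J)\norm{R_Jh}^2\lambda_1(\dd J)+O(z^{k+1})$, so the power of $z$ cannot be improved unless this integral vanishes. For sedimentation, \eqref{force} below shows that $\mathcal D$ is of the order of the volume, and the theorem bounds the error per unit volume.
\end{remark}

\subsection{Averages with complex weights}
To obtain analyticity, we need averages with respect to complex measures. The compatibility conditions can then no longer be discarded, and have to be removed by a recursion.

Let $w$ be a complex measure on marked clusters with $|w|\le r_\zeta$. A family \emph{avoids} a Borel set $K\subset\Lambda$ if it has no centre in $K$, and \emph{meets} it otherwise. For $\Gamma$ avoiding $K$, set
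\[
Z(K)=\int\one_{\Xi\text{ avoids }K}\,w(\dd\Xi),\qquad
W^F(\Gamma;K)=\int\one_{\Xi\sim\Gamma}\,\one_{\Xi\text{ avoids }K}\,\delta^\Gamma F(\Xi)\,w(\dd\Xi).
\]
We omit $K$ when it is empty, and write $\avg{f}=Z^{-1}\int f\,\dd w$. Space is divided into half-open unit cubes, called \emph{cells}, and $\#K$ is the number of cells that intersect $K$. Thus $\#K_\gamma\le9^3n_\gamma$.

Suppose that $K$ intersects the cell $q$, and let $K^-=K\setminus q$. At most one cluster of a family meets $q$. A family avoiding $K^-$ therefore either avoids $K$, or contains exactly one cluster $\gamma$ meeting $K\cap q$, in which case its other clusters avoid $K^-\cup K_\gamma$. By \eqref{mecke} and \eqref{addone},
\begin{align}
Z(K)&=Z(K^-)-\int Z(K^-\cup K_\gamma)\,w(\dd\gamma),\label{KS0}\\
W^F(\Gamma;K)&=W^F(\Gamma;K^-)-\int\one_{\gamma\sim\Gamma}\Big[W^F(\Gamma;K^-\cup K_\gamma)+W^F(\Gamma\cup\gamma;K^-)\Big]w(\dd\gamma),\label{KS}
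\end{align}
where both integrals are over the clusters $\gamma$ that meet $K\cap q$ and avoid $K^-$.

\begin{lemma}\label{lem:void}
One has $Z\neq0$ and $|Z(K)|\le2^{\#K}|Z|$. Moreover, let $B$ be a Borel subset of $\R^3$, let $\mathcal A$ be either the set of all families or the set of those meeting a given cell, and put
\[
\mathcal N(K)^2=\int_{\mathcal A}\one_{\Gamma\text{ avoids }K}\,\norm{W^F(\Gamma;K)}_B^2\,r_\zeta(\dd\Gamma).
\]
Then $\mathcal N(K)\le2^{\#K}\mathcal N(\emptyset)$.
\end{lemma}
\begin{proof}
The number $s=\sup_K2^{-\#K}\mathcal N(K)$ is finite because $\Lambda$ is bounded. By \eqref{count}, the integral of $2^{\#K_\gamma}$ with respect to $r_\zeta$ over the clusters meeting a given cell is at most $\eta=C\zeta$.

Let $K\ne\emptyset$, and consider the three terms on the right of \eqref{KS} in the norm defining $\mathcal N(K)$. The first is at most $\mathcal N(K^-)\le2^{\#K-1}s$. The second is at most $\eta2^{\#K-1}s$, by Minkowski's inequality. For the third, the Cauchy--Schwarz inequality and \eqref{mecke} bound its square by
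\[
\eta\int_{\mathcal A}\one_{\Gamma\text{ avoids }K^-}\sum_{\gamma\in\Gamma,\ \gamma\text{ meets }q}\norm{W^F(\Gamma;K^-)}_B^2\,r_\zeta(\dd\Gamma)\le\eta\,\mathcal N(K^-)^2 .
\]
Here we used that $\mathcal A$ is stable under the addition of a cluster, and that the sum has at most one term. Hence
\[
2^{-\#K}\mathcal N(K)\le\tfrac12(1+\eta+\sqrt\eta)\,s\le\tfrac34s
\]
for all non-empty $K$, which forces $s=\mathcal N(\emptyset)$. The same argument applied to \eqref{KS0} gives the bound on $Z(K)$. Since $Z(\Lambda)=1$, it also shows that $Z\ne0$.
\end{proof}

In the remainder of this section, we use the notation $\tn{F}^2=|Z|^{-2}\int\norm{W^F(\Gamma)}^2\,r_\zeta(\dd\Gamma)$.

\begin{proposition}\label{prop:complex}
If $|w|\le r_\zeta$, then
\[
\tn{u}^2+\zeta^{-1}\norm{\avg{u-u^{(0)}}}^2\le C\Big(\norm{\avg{u^{(0)}}}^2+\zeta\int\norm{g_x}^2\,\dd x\Big).
\]
\end{proposition}
\begin{proof}
Integrating \eqref{rel1} with respect to $w(\dd\Xi)$ shows that
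\[
W^u(\Gamma)+\sum_{\gamma\in\Gamma}\Theta_\gamma W^u(\Gamma\setminus\gamma;K_\gamma)\in M_\Gamma .
\]
By Lemma \ref{lem:lift}, identity \eqref{mecke}, Lemma \ref{lem:void} with $B=B_\gamma$, and \eqref{count}, we obtain
\[
\int\norm{(I-P_\Gamma)W^u(\Gamma)}^2r_\zeta(\dd\Gamma)\le C\iint n_\gamma^4\,4^{\#K_\gamma}\norm{W^u(\Gamma)}^2_{B_\gamma}\,r_\zeta(\dd\Gamma)\,r_\zeta(\dd\gamma)\le C\zeta|Z|^2\tn{u}^2 .
\]
Integrating \eqref{rel2} gives, for $\varphi$ in $M_\Gamma$,
\[
\big(W^v(\Gamma),\varphi\big)=\int\one_{\gamma\sim\Gamma}\big(W^v(\Gamma\cup\gamma)+W^v(\Gamma;K_\gamma),\Theta_\gamma\varphi\big)\,w(\dd\gamma).
\]
Since $\int\norm{\Theta_\gamma\varphi}^2r_\zeta(\dd\gamma)\le C\zeta\norm{\varphi}^2$, it follows that
\[
\norm{P_\Gamma W^v(\Gamma)}^2\le C\zeta\int\one_{\gamma\sim\Gamma}\Big(\norm{W^v(\Gamma\cup\gamma)}^2_{S_\gamma}+\norm{W^v(\Gamma;K_\gamma)}^2_{S_\gamma}\Big)r_\zeta(\dd\gamma).
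\]
We integrate in $\Gamma$. The first term is handled by \eqref{mecke} and the disjointness of the sets $S_\gamma$, and the second by Lemma \ref{lem:void} and \eqref{count}. The result is
\begin{equation}\label{B2}
\int\norm{P_\Gamma W^v(\Gamma)}^2r_\zeta(\dd\Gamma)\le C\zeta|Z|^2\tn{v}^2 .
\end{equation}
As in \eqref{absorb}, we conclude that $\tn{u}\le2\tn{u^{(0)}}$, and so $\tn{v}\le3\tn{u^{(0)}}$. The term $\Gamma=\emptyset$ in \eqref{B2} gives $\norm{\avg v}^2\le C\zeta\tn{v}^2$. Finally,
\[
\tn{u^{(0)}}^2=\norm{\avg{u^{(0)}}}^2+\int\Big|\frac{Z(K_\gamma)}{Z}\Big|^2\norm{g_\gamma}^2\,r_\zeta(\dd\gamma)\le\norm{\avg{u^{(0)}}}^2+C\zeta\int\norm{g_x}^2\,\dd x ,
\]
by Lemma \ref{lem:void} and \eqref{count}.
\end{proof}

The settling speed is quadratic in the forces, and requires one more estimate. This is where the long-range part of the interactions cancels.

\begin{proposition}\label{prop:energy}
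Suppose that $|w|\le r_{\zeta_0/2}$, and that $h$ is chosen so that $\avg{u^{(0)}}=0$. Then
\[
\big|\avg{(u,u^{(0)})}\big|\le C\int\norm{g_x}^2\,\dd x .
\]
\end{proposition}
\begin{proof}
Write $W=W^u$ and $r=r_{\zeta_0/2}$. The notation $\tn{u}$ refers to $\zeta=\zeta_0$. By \eqref{mecke}, the assumption on $h$ reads $h=-Z^{-1}\int Z(K_\gamma)\,g_\gamma\,w(\dd\gamma)$. Using \eqref{mecke} and \eqref{addone} once more, we get
\begin{equation}\label{energyid}
Z\avg{(u,u^{(0)})}=\int\big(W(\{\gamma\})+Y(K_\gamma),g_\gamma\big)\,w(\dd\gamma),\qquad\text{where }Y(K)=W(\emptyset;K)-\frac{Z(K)}{Z}W(\emptyset).
\end{equation}
We claim that
\begin{equation}\label{Yclaim}
\int\norm{Y(K_\gamma)}^2\,r(\dd\gamma)\le C|Z|^2\tn{u}^2 .
\end{equation}
The proposition then follows from \eqref{energyid}, the Cauchy--Schwarz inequality, \eqref{count} and Proposition \ref{prop:complex}.

For a cell $q$, set
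\[
\alpha(q)^2=\int\one_{\Gamma\text{ meets }q}\norm{W(\Gamma)}^2\,r(\dd\Gamma),\qquad\beta(q)^2=\sum_{q'}4^{-|q-q'|}\alpha(q')^2,
\]
where $|q-q'|$ is the distance between the centres of the cells. One has $\alpha\le\beta$ and $\beta(q')\le2^{|q-q'|}\beta(q)$. A family meets at most $n_\Gamma\le2^{n_\Gamma}$ cells, and $2^{n_\Gamma}r=r_{\zeta_0}$. Therefore
\begin{equation}\label{betasum}
\sum_q\beta(q)^2\le C\sum_q\alpha(q)^2\le C|Z|^2\tn{u}^2 .
\end{equation}
Now $Y(\emptyset)=0$, and \eqref{KS0} and \eqref{KS} give
\[
Y(K)=Y(K^-)-\int\Big[Y(K^-\cup K_\gamma)+W(\{\gamma\};K^-)\Big]w(\dd\gamma),
\]
with the same domain of integration as before. By the Cauchy--Schwarz inequality and Lemma \ref{lem:void}, applied with $\zeta=\zeta_0/2$ to the families meeting $q$, the integral of the last term has norm at most $2^{\#K}\alpha(q)$.

Fix $\theta>0$. For $K\ne\emptyset$, let $\beta_K$ be the maximum of $\theta+\beta$ over the cells intersecting $K$, and let
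\[
s=\sup_{K\neq\emptyset}\ 4^{-\#K}\norm{Y(K)}/\beta_K<\infty.
\]
If $\gamma$ meets $q$, every cell intersecting $K_\gamma$ lies within distance $4n_\gamma+2$ of $q$. Hence $\beta_{K^-\cup K_\gamma}\le2^{4n_\gamma+2}\beta_K$, and \eqref{count} yields
\[
\norm{Y(K)}\le(1+C\zeta_0)\,s\,4^{\#K-1}\beta_K+2^{\#K}\beta_K .
\]
Thus $s\le\frac12s+\frac12$, that is, $s\le1$. Letting $\theta$ tend to zero, we obtain
\[
\norm{Y(K_\gamma)}\le4^{\#K_\gamma}\,2^{4n_\gamma+2}\,\beta(q_{x_\gamma}),
\]
where $q_x$ denotes the cell containing $x$. The claim \eqref{Yclaim} follows from \eqref{count} with $f(x)=\beta(q_x)^2$ and from \eqref{betasum}.
\end{proof}

\section{Application to the sedimentation of hard spheres}\label{sec:sed}
We now take $\Omega=L\Omega_1$, where $\Omega_1$ is a bounded Lipschitz domain and $L$ is large. The suspension is $\omega=\omega^\infty\cap\Omega^\circ$, and the forces are given by \eqref{gravity}. We write $G=\sum_{x\in\omega}g_x$, so that the flow is $u=P_\omega G$. No counter-force is added. Constants may from now on depend on $\Omega_1$, unless they are said to be numerical.

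\subsection{The mean settling speed}
The mean settling speed, in the frame of the container, is
\[
\overline U_L=\frac{\E\sum_{x\in\omega}(g_x,u)}{\E|\omega|}=\frac{\E\norm{u}^2}{\rho\,|\Omega^\circ|}.
\]

\begin{theorem}\label{th:settling}
There are a numerical constant $\phi_0>0$ and real numbers $a_1,a_2,\dots$, independent of $\Omega_1$, such that for every volume fraction $0<\phi<\phi_0$,
\[
\lim_{L\to\infty}\overline U_L=\frac{1}{6\pi}\Big(1+\sum_{k\ge1}a_k\phi^k\Big),
\]
the series being absolutely convergent for all complex $\phi$ with $|\phi|<\phi_0$.
\end{theorem}

For $m\ge1$, let $P^{[m]}$ be the orthogonal projection onto the space $M^{[m]}$ of fields in $H$ that are rigid in those particles of $\omega$ whose component in $\omega^\infty$ has at most $m$ centres. We also set $P^{[\infty]}=P_\omega$, and
\[
\mathcal E_{L,m}(z)=|\Omega|^{-1}\,\E\norm{P^{[m]}(G-\E G)}^2 .
\]
The first of the next two lemmas shows that large clusters have a small effect, uniformly in $L$. The second takes the limit in $L$ when they are ignored. Let $z_2=\min(z_1,\zeta_0/2)$.

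\begin{lemma}\label{lem:holo}
The functions $\mathcal E_{L,m}$, $1\le m\le\infty$, extend holomorphically to the disc $|z|<z_2$. There, for a numerical constant $C$,
\[
|\mathcal E_{L,m}(z)|\le C,\qquad|\mathcal E_{L,m}(z)-\mathcal E_{L,\infty}(z)|\le C\,(|z|/z_2)^{m+1}.
\]
Moreover, $\mathcal E_{L,\infty}(z)=z\,|\Omega|^{-1}\int_{\Omega^\circ}\norm{P_{\{x\}}g_x}^2\,\dd x+O(z^2)$ as $z\to0$.
\end{lemma}
\begin{proof}
Take $\Lambda=B(0,R)$. Let $w$ be the measure $\psi\lambda_z$ on clusters, each cluster carrying the single mark $A_\gamma=\gamma\cap\Omega^\circ$ if $n_\gamma\le m$, and $A_\gamma=\emptyset$ otherwise. Then $|w|\le r_{\zeta_0/2}$. A configuration splits uniquely into its components and $\psi$ factorises over them, so $\avg{\cdot}$ is the hard-sphere average in $\Lambda$.

Choose $h=-\avg G$. Since $Z$ does not vanish, $|\Omega|^{-1}\avg{(P^{[m]}u^{(0)},u^{(0)})}$ is holomorphic in $z$. By Proposition \ref{prop:energy}, it is bounded by a numerical constant. The integrands for $m$ and for $\infty$ coincide on configurations with at most $m$ points. The difference of the two averages therefore vanishes to order $m+1$ at $z=0$, and Schwarz's lemma gives the second bound. Since $h=O(z)$, only one-point configurations contribute to the term of order one.

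For real $z$, all the observables involved are bounded and depend on a bounded region. The averages thus converge to $\mathcal E_{L,m}(z)$ as $R\to\infty$, and Vitali's theorem concludes the proof.
\end{proof}

The limit in $L$ is described by stationary fields. Let $\mathbb L$ be the Hilbert space of matrix fields of the form $F(y,\omega^\infty)=F(0,\omega^\infty-y)$ with $\E|F|^2<\infty$. Let $\mathbb G$ be the closure in $\mathbb L$ of the fields $\nabla\curl a$, where $a$ is stationary and has square-integrable derivatives of all orders, and let $\boldsymbol\Pi$ be the orthogonal projection onto $\mathbb G$. We denote by $\mathbf P^{[m]}$ the orthogonal projection onto the elements of $\mathbb G$ whose symmetric part vanishes in the particles of all components with at most $m$ centres.

The field $\mu=\sum_{x\in\omega^\infty}|O_x|^{-1}\one_{O_x}$ is bounded and has mean $\rho$. By \eqref{pair}, $\mu-\rho$ has a bounded spectral density. As $|\xi|^{-2}$ is locally integrable in $\R^3$, the formula
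\[
\tau=e\otimes\nabla(-\Delta)^{-1}(\mu-\rho)
\]
defines an element of $\mathbb L$ with zero mean. None of these objects depends on the container.

\begin{lemma}\label{lem:limit}
For $0<z<z_2$ and $m<\infty$, one has $\lim_{L\to\infty}\mathcal E_{L,m}(z)=\E|\mathbf P^{[m]}\tau|^2$. In addition, $\norm{\E G}\le CL$.
\end{lemma}
\begin{proof}
Let $\Pi_L$ be the orthogonal projection of $L^2(\R^3)^{3\times3}$ onto $\nabla H$. For random fields $F_L$ and $F$ in $\mathbb L$, we write $F_L\approx F$ if $\E\int|F_L-\one_\Omega F|^2=o(L^3)$. Recall that a layer of fixed width along $\partial\Omega$ has volume $O(L^2)$.

\emph{Step 1: if $F_L\approx F$, then $\Pi_LF_L\approx\boldsymbol\Pi F$.} By linearity and density, it suffices to treat $F_L=\one_\Omega F$ with either $F=\nabla\curl a$ or $F\perp\mathbb G$. In the first case, multiplying $a$ by a cut-off function gives an element of $\nabla H$ which differs from $\one_\Omega F$ only in a layer along the wall, and the claim follows.

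In the second case, take $a(y)=\int\varphi(y-y')\,\xi(\omega^\infty-y')\,\dd y'$, where $\varphi$ is a test vector field and $\xi$ a square-integrable random variable. The orthogonality of $F$ to $\nabla\curl a$ reads $\E[\xi\int F:\nabla\curl\varphi]=0$. Almost surely, $\int F:\nabla\curl\varphi$ thus vanishes for all $\varphi$. Every element of $H$ is a limit in $H^1$ of such curls with supports in a fixed ball, so $\Pi_L(\one_\Omega F)=0$.

\emph{Step 2: the force.} Any $\varphi$ in $H$ has zero integral, hence $\int\tau:\nabla\varphi=\int\mu\,e\cdot\varphi$. The right-hand side differs from $(G,\varphi)$ by the contribution of the centres outside $\Omega^\circ$. This is the integral of $\varphi$ against a bounded function supported within distance $3$ of the wall, and Hardy's inequality bounds it by $CL\norm{\varphi}$. Therefore
\begin{equation}\label{force}
\norm{\nabla G-\Pi_L(\one_\Omega\tau)}_{L^2}\le CL .
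\end{equation}
Taking expectations gives $\norm{\E G}\le CL$. By Step 1, $\nabla(G-\E G)\approx\boldsymbol\Pi\tau$.

\emph{Step 3: a relaxed parallel method for clusters.} Consider a component $\gamma$ of $\omega^\infty$ with $n_\gamma\le m$, marked by $\gamma\cap\Omega^\circ$. The gradients of the divergence-free $H^1$ fields on $B_\gamma$ that are rigid in the marked particles form a closed subspace of $L^2(B_\gamma)^{3\times3}$. Let $Q_\gamma$ be the restriction to $B_\gamma$ followed by the orthogonal projection onto the orthogonal complement of this subspace. Let $Q_L$ be the sum of the $Q_\gamma$, and let $\mathbf Q$ be the analogous sum with all particles marked.

The balls $B_\gamma$ have bounded overlap, so $0\le Q_L,\mathbf Q\le C_m$ for some constant $C_m$. The operator $\mathbf Q$ has finite range and is covariant under translations. It therefore acts on $\mathbb L$ as a self-adjoint operator satisfying the same bounds. Inside $\Omega$, the fields $Q_L(\one_\Omega F)$ and $\mathbf QF$ agree except in a layer of width $8m+2$. Thus $F_L\approx F$ implies $\one_\Omega Q_LF_L\approx\mathbf QF$, and the two previous steps give, for each integer $\ell$,
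\begin{equation}\label{iterates}
(I-C_m^{-1}\Pi_LQ_L)^\ell\,\nabla(G-\E G)\approx(I-C_m^{-1}\boldsymbol\Pi\mathbf Q)^\ell\,\boldsymbol\Pi\tau .
\end{equation}

For $\varphi$ in $H$, write $Q_\gamma\nabla\varphi=\nabla(\varphi-\varphi_\gamma)$ on $B_\gamma$, where $\varphi_\gamma$ is divergence-free and rigid in the marked particles. The field $\varphi-\sum_\gamma\Theta_\gamma(\varphi-\varphi_\gamma)$ belongs to $M^{[m]}$. Lemma \ref{lem:lift} then yields
\[
\dist(\varphi,M^{[m]})^2\le Cm^4\int\nabla\varphi:Q_L\nabla\varphi .
\]
Conversely, $Q_L\nabla\varphi=0$ for $\varphi$ in $M^{[m]}$. On $\nabla H$, the self-adjoint operator $\Pi_LQ_L$ thus has kernel $\nabla M^{[m]}$ and a spectral gap depending only on $m$. As $\ell\to\infty$, the operators on the left of \eqref{iterates} converge in norm to the projection onto this kernel, uniformly in $L$ and in the configuration. By the spectral theorem, the right-hand side converges in $\mathbb L$ to the projection of $\tau$ onto $\mathbb G\cap\ker\mathbf Q$, which is $\mathbf P^{[m]}\tau$. Hence $\nabla P^{[m]}(G-\E G)\approx\mathbf P^{[m]}\tau$, which proves the lemma.
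\end{proof}

\begin{proof}[Proof of Theorem \ref{th:settling}]
Let $0<z<z_2$. The sequence $\E|\mathbf P^{[m]}\tau|^2$ is non-increasing. Its limit $\mathcal E(z)$ does not depend on $\Omega_1$. The second bound of Lemma \ref{lem:holo} is uniform in $L$, so Lemma \ref{lem:limit} implies that $\mathcal E_{L,\infty}(z)$ tends to $\mathcal E(z)$ as $L\to\infty$. By Vitali's theorem, $\mathcal E$ extends holomorphically to $|z|<z_2$ and the convergence is locally uniform in this disc. Since $\norm{\E G}^2=O(L^2)$ and $|\Omega^\circ|/|\Omega|\to1$, we conclude that
\[
\lim_{L\to\infty}\overline U_L=\mathcal E(z)/\rho(z).
\]
The quantity $\norm{P_{\{x\}}g_x}^2=\max_{\varphi\in M_x}[2(g_x,\varphi)-\norm{\varphi}^2]$ is the mobility of a single sphere. It increases with the container, and tends to the Stokes value $1/(6\pi)$ as the distance from $x$ to the wall tends to infinity. The last statement of Lemma \ref{lem:holo} therefore gives $\mathcal E(z)=z/(6\pi)+O(z^2)$. Finally, $\rho(z)=z+O(z^2)$, so $\mathcal E/\rho$ is holomorphic near zero and $z$ is a holomorphic function of $\phi$ near zero.
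\end{proof}

\begin{remark}
The $k$th Taylor coefficient of $\mathcal E$ is the limit of that of $\mathcal E_{L,\infty}$, which only involves flows around at most $k$ spheres. Thus $a_k$ is determined by the hydrodynamics of at most $k+1$ spheres, as it is in the formal calculations.
\end{remark}

\subsection{Velocity fluctuations}

\begin{theorem}\label{th:CL}
There are positive constants $c$, $z_*$ and $L_*$, depending only on $\Omega_1$, such that
\[
\forall z\in(0,z_*),\ \forall L\ge L_*,\quad\fint_\Omega\E|u-\E u|^2\ge c\,zL .
\]
\end{theorem}
\begin{proof}
Fix a smooth divergence-free field $\varphi_1$, compactly supported in $\Omega_1$, with $|\varphi_1|\le1$ and $\varphi_1\cdot e\not\equiv0$. Put $\varphi=\varphi_1(\cdot/L)$, $f(x)=(g_x,\varphi)$ and $N=\sum_{x\in\omega}f(x)=(G,\varphi)$. By \eqref{pair}, $\Var N\ge czL^3$ for small $z$ and large $L$.

In $\Lambda=B(0,R)$, consider hard spheres with the complex activity $z(1+sf(x))$, where $|s|\le1$. We mark all centres in $\Omega^\circ$ and take $h=0$. The corresponding weight satisfies $|w|\le r_{2z}$. For any $\varphi'$ in $H$, identity \eqref{mecke}, Lemma \ref{lem:void}, \eqref{count} and Poincar\'e's inequality give
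\[
|(\avg G,\varphi')|\le Cz\int|(g_x,\varphi')|\,\dd x\le CzL^{5/2}\norm{\varphi'}.
\]
Since $\norm{\varphi}\le CL^{1/2}$, Proposition \ref{prop:complex} with $\zeta=2z$ yields
\[
|\avg{(u-G,\varphi)}|\le C\big(z^{3/2}L^3+zL^2\big).
\]
This average is holomorphic in $s$, and its derivative at $s=0$ is the covariance of $(u-G,\varphi)$ and $N$. Using Cauchy's estimate and letting $R\to\infty$, we find
\[
\big|\Cov\big((u,\varphi),N\big)-\Var N\big|\le C\big(z^{3/2}L^3+zL^2\big)\le\tfrac12\Var N
\]
for small $z$ and large $L$. The Cauchy--Schwarz inequality then gives $\Var\,(u,\varphi)\ge\frac14\Var N$. On the other hand, $(u,\varphi)=-\int u\cdot\Delta\varphi$ and $\int|\Delta\varphi|^2\le C/L$. Hence $\int_\Omega\E|u-\E u|^2\ge czL^4$, with a smaller constant $c$.
\end{proof}

\section{A case of divergence of the parallel form}\label{sec:div}
We keep the setting of Section \ref{sec:sed}, and show that lowering the concentration does not make the ungrouped parallel form convergent.

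\begin{proposition}\label{prop:div}
For every $z$ in $(0,z_1)$, the probability that $\norm{\sum_{x\in\omega}P_{V_x}}>2$ tends to one as $L\to\infty$. On this event, the iterates of the parallel form are unbounded for every initial approximation outside a proper closed subspace of $H$.
\end{proposition}
\begin{proof}
The second assertion follows from the first and the spectral theorem. We start in the whole space, where $\norm{\varphi}^2=2\int|\mathrm D\varphi|^2$, and look for a finite set $A$ with $\psi(A)=1$ and a divergence-free field $\varphi$ such that
\begin{equation}\label{bad}
\sum_{x\in A}\dist(\varphi,M_x)^2>2\norm{\varphi}^2 .
\end{equation}
If $\varphi=\sum_x\varphi_x$ with $\varphi_x$ in $V_x$, then $\norm{\varphi}^2=\sum_x(P_{V_x}\varphi,\varphi_x)$. By the Cauchy--Schwarz inequality, \eqref{bad} holds as soon as $\norm{\varphi}^2>2\sum_x\norm{\varphi_x}^2$.

Let $\Pi$ be the orthogonal projection of trace-free symmetric matrix fields onto the strains $\mathrm D\varphi$ of divergence-free fields. Its symbol $\Pi(\xi)$ projects the five-dimensional space of such matrices onto the plane $\{\xi\otimes y+y\otimes\xi\,|\,y\perp\xi\}$. By Schur's lemma, the average of $\Pi(\xi)$ over the directions is $\frac25I$. If a field is supported in $O_x$, its image by $\Pi$ is the strain of an element of $V_x$.

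Take a face-centred cubic array $\mathcal L$ of unit balls with volume fraction $\vartheta=0.7$, which is below close packing. The indicator function $\chi$ of their union has Fourier coefficients satisfying $c_0=\vartheta$ and $\sum_k|c_k|^2=\vartheta$. Let $E$ be a unit matrix in the range of some $\Pi(\xi_0)$. Let $b$ be a real function of unit $L^2$ norm whose unitary Fourier transform is smooth and compactly supported, and set $\tau_x=b(\theta x)E\one_{O_x}$. Since the ball is radially symmetric,
\[
\lim_{\theta\to0}\theta^3\sum_{x\in\mathcal L}\norm{\Pi\tau_x}_{L^2}^2=\tfrac25\vartheta .
\]
The sum $\sum_x\tau_x$ differs from $E\chi\,b(\theta\,\cdot)$ by $o(\theta^{-3/2})$ in $L^2$. The Fourier transform of the latter field consists of bumps with disjoint supports around the points of the dual lattice. Therefore
\[
\lim_{\theta\to0}\theta^3\Big\lVert\sum_{x\in\mathcal L}\Pi\tau_x\Big\rVert_{L^2}^2=\vartheta^2\int|\Pi(\xi)E|^2|\hat b(\xi)|^2\,\dd\xi+\sum_{k\ne0}|c_k|^2|\Pi(k)E|^2 .
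\]
The first term is arbitrarily close to $\vartheta^2$ if $\hat b$ is concentrated near $\pm\xi_0$. The average of the second over the orientations of the array is $\frac25(\vartheta-\vartheta^2)$, so it is at least this large for some orientation. The ratio of the two limits can thus be made larger than any number below $1+\frac32\vartheta=2.05$. Fixing a small $\theta$ and keeping finitely many balls gives \eqref{bad}.

Inequality \eqref{bad} is strict. It therefore persists if $\varphi$ is replaced by a close compactly supported field and the centres are slightly moved. Its left-hand side can only increase if particles are added, or if $\R^3$ is replaced by a container that includes the balls and the support of $\varphi$. Fix a box containing all of them at distance more than $2$ from its boundary. Conditionally on the configuration outside a translate of this box, the Gibbs property gives a probability at least $p_0>0$ of finding the corresponding translate of the pattern inside it. The number of disjoint translates contained in $\Omega$ tends to infinity with $L$, which ends the proof.
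\end{proof}

\end{document}
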